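# Short proofs of the tight bounds for downward-closed prophet and secretary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2026) determined the optimal competitive ratios for online selection under an arbitrary downward-closed constraint. They are $\Theta(\log^2 n/\log\log n)$ in a fixed order, $\Theta(\log n)$ in a random order, and $\Theta(\log n/\log\log n)$ when the algorithm chooses the order. We give short, self-contained proofs of all four theorems of that paper. Both upper bounds follow from one comparison lemma. The fixed-order lower bound comes from a new explicit instance, a tree of polynomials. The random-order lower bound reduces to one union bound.

## 1. Introduction

There are $n$ items with independent, nonnegative, integrable values $X_1,\dots,X_n$. Their distributions are known, as is a nonempty downward-closed family $\mathcal F\subseteq 2^{[n]}$ of feasible sets. The values are revealed one at a time. An algorithm accepts or rejects each item on arrival, and the accepted set must stay feasible. Let $\operatorname{alg}_\sigma(X)$ be the best expected online reward in the order $\sigma$. The prophet's reward is
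$$\operatorname{opt}(X)=\mathbb E\max_{S\in\mathcal F}\sum_{i\in S}X_i .$$
The competitive ratio is the prophet's reward divided by the algorithm's expected reward. In the *prophet secretary* problem the order is uniformly random. In the *secretary* problem the order is uniformly random and the values are fixed but unknown. Logarithms are natural, and $x_+=\max(x,0)$.

### Known results

Babaioff, Immorlica and Kleinberg [1] gave an $\Omega(\log n/\log\log n)$ lower bound that holds in every order. Rubinstein [4] proved upper bounds of $O(\log n)$ for binary values and $O(\log^2 n)$ in general. Rubinstein and Singla [5] proved an $\Omega((\log n/\log\log n)^2)$ lower bound for a fixed order and an $O(\log n)$ upper bound for the secretary problem. Tight bounds in terms of the number of maximal feasible sets appear in [8].

Zhang [7, Theorems 3.1, 4.1, 5.1 and 6.1] closed the remaining gaps in terms of $n$. We know of no other proof of those theorems. We reprove them in the following form.

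**Theorem.** Let $k$ be the least integer $k\ge2$ with $k^k\ge n+1$, so that $k=\Theta(\log n/\log\log n)$.

**(a)** For every instance and every order $\sigma$,
$$\operatorname{opt}(X)\le(4k\log\rho+2)\operatorname{alg}_\sigma(X),$$
where $\rho\in[n]$ bounds the size of feasible sets. This ratio is $O(\log^2 n/\log\log n)$. For binary values the ratio is at most $4k$.

**(b)** Every instance has an order $\sigma$, fixed before any value is seen, with
$$\operatorname{opt}(X)\le(16k+3)\operatorname{alg}_\sigma(X).$$

**(c)** For all large $n$, there are an instance with weighted Bernoulli values and a known fixed order in which every algorithm has ratio $\Omega(\log^2 n/\log\log n)$.

**(d)** For all large $n$, there is an instance with weighted Bernoulli values on which every prophet secretary algorithm has ratio $\Omega(\log n)$, even if the order is announced in advance. The same bound holds for the secretary problem.

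As in [7], the bounds of [1] and [5] show that (b) and (d) are tight. Our proof of the theorem uses no result from these papers.

### What is new

The asymptotic bounds are Zhang's, and our contribution is the simpler proofs. We also improve the constant in (b), which is $25k+2$ in [7] with $k^k\ge 2n+2$.

* **Parts (a) and (b).** The proofs in [7] use two separate inductions, a reduction from [4], an intermediate model of "activated exponential" values, and two domination arguments to pass to that model and back. We use one induction. It compares the prophet on substitute values directly with the algorithm on the true values. The substitutes are scaled threshold indicators in (a) and scaled slices of the true values in (b).
* **Part (c).** The proof in [7] builds a multiscale code by a greedy existence argument and then estimates its alphabet sizes. Our instance is explicit and has one parameter. Its analysis needs only polynomial interpolation and a random path in a tree.
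* **Part (d).** We rescale Zhang's instance so that every item has mean one. A direct union bound then replaces the harvesting game, the simulation on phantom values, and the decomposition of menus into pieces.

We keep several earlier ideas. From [7] come the exponential-moment induction, random scales, exponential lower bounds on excess functions with telescoping weights, overlaps that are summable across layers, and nested prefixes with their menus and time windows. Exclusive groups come from [1], and thresholding from [4]. Tying layers together by codes and presenting small values first come from [5]. Distributing evaluations of a polynomial is the idea behind Reed–Solomon codes [3] and secret sharing [6].

## 2. The upper bounds

If $\{i\}\notin\mathcal F$, replace $X_i$ by $0$. This changes neither reward, and it ensures $\mathbb EX_i\le\operatorname{alg}_\sigma(X)$ for all $i$ and $\sigma$. We ignore the trivial case in which all values are zero.

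### 2.1 The comparison lemma

Call a bounded random variable $Z\ge0$ *affordable for item $i$ at scale $s>0$* if
$$s\,\mathbb E[e^{Z/s}-1]\cdot e^{-t/s}\ \le\ \mathbb E(X_i-t)_++\frac1n\qquad\text{for all }t\ge0. \tag{1}$$
The quantity $\mathbb E(X_i-t)_+$ is the algorithm's gain from item $i$ when accepting it costs $t$ in future reward.

**Lemma 1.** Let $Z_1,\dots,Z_n$ be independent, with $Z_i$ affordable for item $i$ at scale $s_i$. If $\sigma$ lists the items by nonincreasing scale, then $\operatorname{opt}(Z)\le\operatorname{alg}_\sigma(X)+1$.

*Proof.* Take any nonempty downward-closed family on the last $m$ items of $\sigma$. Let $O$ be the largest total $Z$-value of a set in this family. Let $A$ be the best expected online reward for this family with the values $X$. We show by induction on $m$ that
$$\mathbb Ee^{O/s}\le e^{(A+m/n)/s} \tag{2}$$
whenever $s>0$ is at least the scale of each of these items. The lemma follows from the case $m=n$ by Jensen's inequality.

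The case $m=0$ is trivial. Otherwise let $i$ be the first of the $m$ items. It suffices to treat $s=s_i$, because concavity of $x\mapsto x^{s_i/s}$ extends (2) to larger $s$. If $i$ lies in no set of the family, delete it and use induction.

Otherwise, let $O_0,A_0$ and $O_1,A_1$ refer to the families that remain after rejecting and accepting $i$, respectively. Downward closure gives $O_0\ge O_1$ and $t:=A_0-A_1\ge0$. We have
$$O=\max(O_0,\,Z_i+O_1),\qquad A=\mathbb E\max(A_0,\,X_i+A_1)=A_0+\mathbb E(X_i-t)_+ .$$
Since $O_0\ge O_1$, the first identity gives $e^{O/s}\le e^{O_0/s}+(e^{Z_i/s}-1)e^{O_1/s}$. By independence and induction,
$$\mathbb Ee^{O/s}\le e^{(A_0+(m-1)/n)/s}\Bigl(1+\mathbb E[e^{Z_i/s}-1]\,e^{-t/s}\Bigr).$$
By (1) and $1+x\le e^x$, the last factor is at most $e^{(A-A_0+1/n)/s}$. This proves (2). ∎

Large values are handled by a standard argument for the single-choice prophet inequality [2].

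**Lemma 2.** If $\operatorname{alg}_\sigma(X)\le1$ for some $\sigma$, then $\sum_i\mathbb E(X_i-1)_+\le1$.

*Proof.* Number the items in the order $\sigma$. Let $a_i\le1$ be the best expected online reward from items $i,\dots,n$ alone, with $a_{n+1}=0$. Then
$$a_i\ge\mathbb E\max(X_i,a_{i+1})\ge a_{i+1}+\mathbb E(X_i-1)_+.$$
Sum over $i$. ∎

### 2.2 Fixed order: proof of (a)

Scale the values so that $\operatorname{alg}_\sigma(X)=1$, and fix $w>0$. We claim that
$$Z_i=\frac{w}{2k}\,\mathbf 1[X_i\ge w]\quad\text{is affordable at scale}\quad s=\frac{w}{2k\log k}.$$
Put $p=\Pr[X_i\ge w]$. Since $\log k\ge1-1/k$,
$$s\,\mathbb E[e^{Z_i/s}-1]=sp(k-1)\le pw/2.$$
For $t\le w/2$, this is at most $\mathbb E(X_i-t)_+$. For $t>w/2$, we have $e^{-t/s}\le k^{-k}\le1/n$ and $pw\le\mathbb EX_i\le1$. So (1) holds in both cases.

All scales are equal, so Lemma 1 applies to $\sigma$ and gives $\operatorname{opt}(Z)\le2$. That is,
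$$\operatorname{opt}\bigl((\mathbf 1[X_i\ge w])_i\bigr)\le 4k/w. \tag{3}$$
If all values lie in $\{0,w\}$, this says $\operatorname{opt}(X)\le4k$. In general,
$$X_i\le\frac1\rho+\int_{1/\rho}^1\mathbf 1[X_i\ge w]\,dw+(X_i-1)_+ .$$
Sum over the prophet's set and take expectations. By (3) and Lemma 2, $\operatorname{opt}(X)\le1+4k\log\rho+1$. ∎

*Remark.* As in [7], one may let an adversary choose each next item after seeing the past. In the proofs of Lemmas 1 and 2, use the value of this game as the online reward, and let the next item be the adversary's optimal choice. The scales are equal, so the proof of (a) is otherwise unchanged.

### 2.3 Free order: proof of (b)

Scale the values so that $\max_\sigma\operatorname{alg}_\sigma(X)=1$. Put
$$W_i=\min(X_i,1),\qquad V_i=\frac{W_i}{2k}\,\mathbf 1[W_i>2/n].$$
We cut the range of each $V_i$ into slices, each affordable at its own scale.

**Lemma 3.** Let $B_i$ be a Bernoulli variable of mean $1/4$, independent of $V_i$. The law of $B_iV_i$ is a finite mixture of laws, each affordable for item $i$ at some scale.

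*Proof of (b).* Independently for each item, pick a component of its mixture according to the mixture weights. Then draw $Z_i$ from that component. Conditional on the components, sort the items by scale and apply Lemma 1. The prophet's conditional expected reward on $Z$ is at most $2$. Averaging gives $\operatorname{opt}((B_iV_i)_i)\le2$, where all the $B_i$ and $V_i$ are independent.

The set that is optimal for $V$ keeps a quarter of its expected value when each $V_i$ is multiplied by $B_i$. Hence $\operatorname{opt}(V)\le8$. Finally,
$$X_i\le 2kV_i+2/n+(X_i-1)_+,$$
so Lemma 2 gives $\operatorname{opt}(X)\le16k+3$. ∎

*Proof of Lemma 3.* Drop the index $i$, and let $g(t)=\mathbb E(W-t)_++1/n$. This function is continuous, nonincreasing, and at most the right side of (1). It takes values in $[1/n,\,1+1/n]$ and equals $1/n$ for $t\ge1$. Since $W\le2(W-y)$ when $W>2y$,
$$\mathbb E[V;\,W>2y]\le g(y)/k. \tag{4}$$

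*The slices.* Start from $y_0=1/n$. While $g(y_j)>1/n$, let $z_j$ maximize
$$\frac1z\log\frac{g(y_j)}{g(z)}\qquad\text{over }z\ge y_j .$$
The maximum is positive and is attained in $[y_j,1]$. Call it $1/s_j$, and set $y_{j+1}=kz_j$. By this choice and the monotonicity of $g$,
$$g(y_j)\,e^{-t/s_j}\le g(t)\quad\text{for all }t\ge0,\qquad\text{with equality at }t=z_j. \tag{5}$$
Since $y_j\ge k^j/n$, the process stops at some $y_m$ with $m\le k$. Then $W\le y_m$ almost surely. So the disjoint intervals $I_j=(2y_j,2y_{j+1}]$, for $0\le j<m$, cover the values of $W$ above $2/n$.

*The cost of a slice.* Let $R_j=(g(y_j)/g(z_j))^{1/k}=e^{z_j/(ks_j)}$. If $W\le2z_j$, then $e^{V/s_j}\le R_j$. If $W\le 2kz_j$, then $e^{V/s_j}\le R_j^k$. Split $I_j$ at $2z_j$, and use $s(e^{V/s}-1)\le Ve^{V/s}$ and (4):
$$s_j\,\mathbb E[e^{V/s_j}-1;\,W\in I_j]\le\frac{R_j\,g(y_j)+R_j^k\,g(z_j)}k=\frac{R_j+1}{k}\,g(y_j). \tag{6}$$

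*The mixture.* Put $\pi_j=\Pr[W\in I_j]+(R_j+1)/k$. With probability $\Pr[W\in I_j]/\pi_j$, let $Z^{(j)}$ be a sample of $V$ conditioned on $W\in I_j$. Otherwise let $Z^{(j)}=0$. By (6), $s_j\mathbb E[e^{Z^{(j)}/s_j}-1]\le g(y_j)$. By (5), $Z^{(j)}$ is therefore affordable at scale $s_j$.

Each $R_j$ is at least $1$. Since $g(z_j)\ge g(y_{j+1})$, their product telescopes:
$$\sum_j(R_j-1)\le\prod_jR_j\le\Bigl(\frac{g(y_0)}{g(y_m)}\Bigr)^{1/k}\le(n+1)^{1/k}\le k .$$
Thus $\sum_j\pi_j\le1+(k+2m)/k\le4$. Pick $Z^{(j)}$ with probability $\pi_j/4$. With the remaining probability pick the zero variable, which is affordable at every scale. On positive values, this mixture has exactly one quarter of the law of $V$, as required. ∎

## 3. The lower bounds

Both proofs use the following observation. Suppose items are *marked* during a run, and whether an item is marked is settled before its value is revealed. Each item's mark is then independent of its value, so
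$$\mathbb E\sum_{i\text{ marked}}X_i=\mathbb E\sum_{i\text{ marked}}\mathbb EX_i . \tag{7}$$
It suffices to build instances with at most $n$ items, since we can add items that lie in no feasible set.

### 3.1 Fixed order: proof of (c)

**The instance.** Fix an integer $H\ge3$, and put
$$r=2^H,\qquad T=rH,\qquad q=r^4 .$$
Take the complete $16$-ary tree with depths $0,\dots,T-1$. Give node $v$ the weight $w(v)=16^{-\operatorname{depth}(v)}$. This is the probability that a uniformly random root-to-leaf path visits $v$, and $\sum_v w(v)=T$.

A *labeling* gives each node $v$ a polynomial $P_v$ of degree less than $2r$ over $\mathbb F_q$. For each $h\in[H]$, node $v$ sends $r/2^h$ evaluations of $P_v$ to each of its descendants at distance $h$. The evaluation points are fixed in advance and, for given $v$ and $h$, are all distinct. There are enough points because $16^h r/2^h\le r8^H=q$.

Each node receives fewer than $r$ field elements in total, listed in a fixed order. Call the labeling *valid* if the coefficient list of every $P_v$ begins with the elements that $v$ receives. We use two properties of valid labelings.

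1. Given the labels of its ancestors, a node has at least $q^r$ allowed labels.
2. For $h\in[H]$, the labels of any $2^{h+1}$ descendants of $v$ at distance $h$ determine $P_v$, because they contain $2r$ evaluations of it.

For every node $v$ and every polynomial $P$ of degree less than $2r$, create a group $G(v,P)$ of $r$ items. Each has value $w(v)$ with probability $1/q$, and $0$ otherwise. A set is feasible if it is contained in $\bigcup_vG(v,P_v)$ for some valid labeling. Items arrive node by node, deepest nodes first. The number of items is at most $16^Tq^{2r}r\le2^{13T}$.

**The prophet gets at least $(1-1/e)rT$.** Choose the labels from the root down. A group has all its values nonzero with probability $q^{-r}$. By property 1, some allowed group at $v$ has this property with probability at least $1-(1-q^{-r})^{q^r}\ge1-1/e$. Choose such a group if there is one, earning $rw(v)$. Otherwise choose any allowed label.

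**Every algorithm gets at most $3$.** Given a run, define two kinds of nodes from the leaves up.

* A node is *forced* if, for some $h\in[H]$, at least $2^{h+1}$ of its descendants at distance $h$ are known.
* A node is *known* if it is forced or the algorithm accepts one of its items.

**Lemma 4.** In every run, the nodes that are known but not forced have total weight at most $2$.

*Proof.* Take a uniformly random root-to-leaf path, and condition on it visiting a given unforced node $v$. Let it continue as $v=v_0,v_1,v_2,\dots$.

Suppose $v_\ell$ is the first known node after $v$, and put $h=\min(\ell,H)$. Then $v_{\ell-h}$ is unforced, because it is either $v$ or not known. Among the descendants at distance $h$ of an unforced node, the known ones form a fraction less than $2^{h+1}/16^h=2\cdot8^{-h}$. So the probability of meeting any known node after $v$ is at most
$$\sum_{\ell=1}^{T}2\cdot8^{-\min(\ell,H)}\le\frac27+\frac{2T}{r^3}=\frac27+\frac{2H}{4^H}<\frac12 .$$
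Hence each known, unforced node $v$ is the *last* known node on the path with probability at least $w(v)/2$. These events are disjoint. ∎

At any moment, say that the label of $v$ is *determined* if all valid labelings consistent with the accepted items agree at $v$. A determined label stays determined. Accepting an item of $v$ determines the label of $v$. By property 2 and induction from the leaves, the label of a forced node is determined before its first item arrives.

Mark an item of $G(v,P)$ if, just before it arrives, the label of $v$ is determined and equals $P$. At most $r$ items are marked at each node. By (7), the marked items have expected total value at most $rT/q\le1$.

An accepted item that is not marked is the first one accepted at its node, and that node is known but not forced. By Lemma 4, such items have total value at most $2$. So the algorithm's expected reward is at most $3$.

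**The ratio** is therefore $\Omega(rT)=\Omega(T^2/H)$. Take the largest $H$ with $2^{13T}\le n$. Increasing $H$ by one multiplies $T=H2^H$ by at most $3$, so $T=\Theta(\log n)$ and $H=\Theta(\log\log n)$. This proves (c). ∎

### 3.2 Random order: proof of (d)

**The instance.** Fix an integer $T\ge1$. Let $N=T4^T$, and let $\mathbb F$ be the field with $4^T$ elements. There are $T$ *levels*, numbered $j=T+1,\dots,2T$. Level $j$ has $d_j=N/2^j$ *rows*, and $d_j/T$ is an integer. There are fewer than $T2^T\le4^T$ rows in all, so we may identify them with distinct elements of $\mathbb F$.

A *table* $z$ assigns an integer $0\le z_i<2^j$ to each row $i$ of each level $j$. Its coordinatewise rounding $\lfloor z/2^j\rfloor$ vanishes on levels up to $j$, and has $h$ bits per row on level $j+h$. This is at most $\sum_{h\ge1}h2^{-h}d_j=2d_j$ bits, so there are at most $4^{d_j}=|\mathbb F|^{d_j/T}$ possible roundings. For each $j$, name these roundings by distinct polynomials over $\mathbb F$ of degree less than $d_j/T$. Write $P_{j,z}$ for the name of $\lfloor z/2^j\rfloor$.

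For each row $i$ of level $j$, each integer $0\le a<2^j$, and each $b\in\mathbb F$, create an item $(i,a,b)$. Its value is $2^j$ with probability $2^{-j}$, and $0$ otherwise. Thus **every item has mean one**. There are $TN4^T=T^216^T$ items. A set is feasible if, for some table $z$, it is contained in
$$S_z=\{(i,\ z_i,\ P_{j,z}(i)) : j\text{ a level},\ i\text{ a row of level }j\}.$$

**The prophet gets at least $(1-1/e)NT$.** Fill in $z$ from the highest level down. On reaching level $j$, the polynomial $P_{j,z}$ is already fixed. Each row then has a free choice among $2^j$ items. With probability at least $1-1/e$, one of them has value $2^j$. So the level yields at least $(1-1/e)d_j2^j=(1-1/e)N$ in expectation.

**Menus.** Fix a level $u$ and a possible rounding $y$ for that level. The *menu* $M(u,y)$ consists of the items of levels $j\ge u$ that lie in some $S_z$ with $\lfloor z/2^u\rfloor=y$. For $j\ge u$, the rounding $y$ determines $P_{j,z}$ and leaves $2^u$ choices in each row of level $j$. Hence
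$$|M(u,y)|\le2^u\sum_{j\ge u}d_j\le2N .$$

Generate the random order from independent uniform arrival times in $[0,1]$, and cut $[0,1]$ into $T$ equal *windows*. Let $Y$ be the maximum, over all menus and windows, of the number of items of the menu that arrive in the window. Using $2T\le2^T$, the number of menu–window pairs is at most
$$T^2\,4^{d_{T+1}}=T^2\,2^{T2^T}\le e^{4^T}=e^{N/T}.$$
Each count is binomial with at most $2N$ trials and success probability $1/T$. Therefore
$$e^{\mathbb EY}\le\mathbb Ee^Y\le e^{N/T}\Bigl(1+\frac{e-1}T\Bigr)^{2N}\le e^{5N/T}. \tag{8}$$

**Every algorithm gets at most $11N$,** even if it knows all arrival times. Call level $j$ *locked* once $d_j/T$ of its items have been accepted. Items accepted while their level is not yet locked have total value at most $\sum_j(d_j/T)2^j=N$.

At any moment, let $u$ be the lowest locked level. Its accepted items lie in distinct rows, so they give at least $d_u/T$ evaluations of $P_{u,z}$. Thus all tables consistent with the accepted items have the same rounding $y=\lfloor z/2^u\rfloor$. Call $M(u,y)$ the *current menu*. If no level is locked, the current menu is empty.

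Mark an item if it is on the current menu just before it arrives. Every item accepted at an already locked level is marked. The current menu changes only when a new level is locked, so at most $T$ times. These changes and the window boundaries cut the run into at most $2T$ stretches, each with one menu and one window. So at most $2TY$ items are marked. By (7) and (8), their expected total value is at most $2T\,\mathbb EY\le10N$.

**The ratio** is therefore at least $(1-1/e)T/11$. The largest $T$ with $T^216^T\le n$ is $\Theta(\log n)$. Finally, a secretary algorithm with ratio $R$ on every fixed value vector has ratio at most $R$ on this instance, by averaging over the values. This proves (d). ∎
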